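\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PXL}{PXL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\newcommand{\PGamL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\rbar}{\overline{r}}
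\newcommand{\rhobar}{\overline{\rho}}

\begin{document}

\title{Coefficient Fields of Prime Degree\\ and the Inverse Galois Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wiese deduced from Maeda's conjecture that, for fixed even~$d$ and a density-one set of
primes~$p$, some number field ramified only at~$p$ has Galois group $\PSL_2(\FF_{p^d})$,
and likewise $\PGL_2(\FF_{p^d})$ for odd~$d$. We prove this with no assumption on the Galois
groups of coefficient fields. It is enough that the level~$1$ eigenforms are all conjugate in
infinitely many weights in which their number is prime. The main step is unconditional and
determines the possible Galois groups of large coefficient fields of prime degree.
\end{abstract}

\section{Introduction}

This paper is about the amount of information on coefficient fields of modular forms that is
needed to realise two-dimensional projective linear groups over~$\QQ$ in almost all
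characteristics. As in~\cite{W2}, let $\PXL_2(\FF_{p^d})$ stand for $\PSL_2(\FF_{p^d})$ if $d$
is even and for $\PGL_2(\FF_{p^d})$ if $d$ is odd.
Unconditionally, $\PSL_2(\FF_{p^d})$ is a Galois group over~$\QQ$ for $d=1$ and
all~$p$ \cite{Zy}, for fixed~$p$ and infinitely many~$d$ \cite{W1}, and for fixed~$d$ and a
positive density of~$p$ \cite{DW}. These constructions allow ramification away from~$p$.

Let $d_k$ be the dimension of the space $S_k(1)$ of cusp forms of weight~$k$ and level~$1$.
Maeda's conjecture~\cite{HM} makes two assertions about the coefficient field $\QQ_f$ of every
normalised eigenform $f \in S_k(1)$. The first is irreducibility: $[\QQ_f:\QQ]=d_k$. The second
is that the Galois group $G_f$ of the normal closure of~$\QQ_f$ is the full symmetric group.
From the two together, Wiese~\cite{W2} obtained for every~$d$ a density-one set of primes~$p$
for which $\PXL_2(\FF_{p^d})$ is the Galois group of a number field ramified only at~$p$.
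His argument rests on the second assertion. We remove that assertion altogether and keep only
a small part of the first.

\begin{thm}\label{thm:main}
Assume the following hypothesis:
\begin{quote}
{\rm (H)} For infinitely many~$k$ there is a normalised eigenform $f\in S_k(1)$ such that
$[\QQ_f:\QQ]$ is a prime number and at least $\frac{11}{12}d_k$.
\end{quote}
Let $d,t\ge 1$. Then, for all $p$ in a set of primes of density~$1$, there are at least $t$
Galois extensions of~$\QQ$ that ramify only at~$p$ and have Galois group
\begin{enumerate}[(a)]
\item $\PSL_2(\FF_{p^d})$, if $d$ is even;
\item $\PGL_2(\FF_{p^d})$, if $d$ is odd.
\end{enumerate}
\end{thm}

As $d_{12n}=n$, Hypothesis~(H) holds, for instance, if the characteristic polynomial of $T_2$ on
$S_{12n}(1)$ is irreducible for infinitely many primes~$n$. We do not prove~(H), so
Theorem~\ref{thm:main} is still conditional.

Knowledge of degrees cannot by itself give such a result: a cyclic field of prime degree~$n$
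has no prime of residue degree~$d$ for $1<d<n$. The following theorem rules out coefficient
fields of this kind. It depends on no conjecture.

\begin{thm}\label{thm:group}
Let $k$ be sufficiently large and let $f \in S_k(1)$ be a normalised eigenform such that
$n=[\QQ_f:\QQ]$ is prime and $n\ge\frac{11}{12}d_k$. Then, as a permutation group on the
conjugates of~$f$, the group $G_f$ is
\begin{enumerate}[(a)]
\item the alternating group $A_n$ or the symmetric group $S_n$, or
\item $\SL_r(\FF_q)$ acting on the $n=\frac{q^r-1}{q-1}$ lines of $\FF_q^r$, where
$q\in\{2,3,5,7\}$.
\end{enumerate}
If $n=d_k$, then {\rm (b)} can occur only with $q\in\{2,3\}$.
\end{thm}

So in large prime dimension, not of the form $2^r-1$ or $(3^r-1)/2$, the first assertion of
Maeda's conjecture implies the second up to index~$2$.

With a form of each large prime degree and the Generalised Riemann Hypothesis (GRH) for
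Dedekind zeta functions, both the number of exceptional primes and the number of fields obey
power bounds.

\begin{thm}\label{thm:grh}
Assume GRH, and assume that every sufficiently large prime is the degree of a form as in~{\rm (H)}.
Let $d\ge1$ and $\delta=\frac{1}{4d+6}$. For all but $O_d(x^{1-\delta}\log x)$ primes $p\le x$
there are $\gg_d x^\delta/\log x$ Galois extensions of~$\QQ$ ramified only at~$p$ with Galois
group $\PXL_2(\FF_{p^d})$.
\end{thm}

Density means natural density, and ramification refers to finite places.

Maeda's conjecture has been verified in a large range of weights by exhibiting Frobenius
elements of suitable cycle types, one weight at a time~\cite{GM}. The results of \cite{CFW}
and~\cite{Be} transfer the full Galois group from one Hecke operator to others, and so assume
it for one of them. For Theorem~\ref{thm:group} we use a single Frobenius element, at the
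prime~$23$, in all weights at once, and show that it moves a positive proportion of the
eigenforms and fixes a positive proportion. The fixed points come from the ghost conjecture of
Bergdall and Pollack~\cite{BP}, in the cases proved by Liu, Truong, Xiao and
Zhao~\cite{LTXZ2}. That a slope of multiplicity one forces $p$-adic rationality is a familiar
observation; compare~\cite{Bu}. We then apply the classification of permutation groups of prime
degree, which depends on the classification of finite simple groups. The passage to the inverse
Galois problem follows the plan of~\cite{W2}, with a second moment estimate in place of
inclusion--exclusion.

\section{Proof}

Put $\Gamma=\Gal(\Qbar/\QQ)$. Weights are even, and $X_k$ is the $\Gamma$-set of normalised
eigenforms in $S_k(1)$; it has $d_k=k/12+O(1)$ elements. We fix an embedding
$\Qbar\subset\Qbar_{23}$, the valuation $v$ with $v(23)=1$, and a Frobenius element
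$\varphi\in\Gamma$ in the corresponding decomposition group. The mod~$p$ cyclotomic character
is $\omega$, and $\omega_2$ is a fundamental character of level~$2$.

\subsection*{Eigenforms moved by Frobenius at $23$}

Let $M_k$ be the space of level~$1$ modular forms of weight~$k$ over $\FF_{23}$, that is, the
part of weight~$k$ of the polynomial ring $\FF_{23}[E_4,E_6]$. Let $A$ and $B$ be the reductions
of $E_{22}$ and~$E_{24}$. Multiplication by~$A$ commutes with the Hecke operators $T_\ell$ for
primes $\ell\neq23$. Hence $M_k$ has a Hecke stable filtration with quotients
$$W_{k'}:=M_{k'}/AM_{k'-22},\qquad 0\le k'\le k,\quad k'\equiv k \pmod{22}.$$
The polynomials $A$ and $B$ are coprime~\cite{SD}, so multiplication by~$B$ is injective on these
quotients. By a theorem of Robert (\cite{Ro}, see also \cite[\S7]{Ed}) it twists the Hecke action:
\begin{equation}\label{eq:B}
B\colon W_{k'}\hookrightarrow W_{k'+24},\qquad T_\ell\circ B=\ell\, B\circ T_\ell .
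\end{equation}

\begin{lem}\label{lem:moved}
The element $\varphi$ moves at least $\frac1{11}d_k-O(1)$ elements of~$X_k$.
\end{lem}

\begin{proof}
The eigenvalues of $T_2$ on $S_{24}(1)$ are $540\pm12\sqrt{144169}$, and
$144169\equiv5\pmod{23}$ is a non-residue. Thus $T_2$ has two eigenvalues outside $\FF_{23}$ on
$W_{24}=M_{24}$. By~\eqref{eq:B} the same holds on $W_{k'}$ for every positive multiple $k'$
of~$24$. The filtration of $M_k$ contains $k/264+O(1)$ such quotients. So $T_2$ has at least
$k/132-O(1)$ eigenvalues outside $\FF_{23}$ on~$M_k$, counted with multiplicity. The Eisenstein
eigenvalue is rational. Hence at least that many $f\in X_k$ have a coefficient $a_2(f)$ whose
reduction is not in~$\FF_{23}$, and these are moved by~$\varphi$.
\end{proof}

\subsection*{Eigenforms fixed by Frobenius at $23$}

We first state the case of the ghost conjecture that we need. Part~(a) is contained in the
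dimension formulae of \cite[\S4]{LTXZ1}, recalled in \cite[\S2]{LTXZ2}. Part~(b) is
\cite[Theorem~1.3]{LTXZ2}, with the ghost series evaluated at a classical weight.
A subscript $\rbar$ denotes localisation at the Hecke eigensystem of~$\rbar$ away from~$p$.

\begin{thm}[Liu, Truong, Xiao, Zhao]\label{thm:ghost}
Let $p\ge11$ and let $\rbar\colon\Gamma\to\GL_2(\FF_p)$ be absolutely irreducible and modular of
level~$1$. Suppose that its restriction to a decomposition group at~$p$ is reducible and non-split,
with inertia acting by $\omega^{a+b+1}$ on the subrepresentation and by $\omega^b$ on the quotient,
where $2\le a\le p-5$.
\begin{enumerate}[(a)]
\item There is an integer $m(\rbar)\ge1$, and the weights $k\ge2$ with $k\equiv a+2b+2\pmod{p-1}$
can be listed increasingly as $k_j$, with $j$ starting at $0$ or~$1$, so that
$$\dim S_{k_j}(\Gamma_0(p))_{\rbar}=2j\,m(\rbar),\qquad \dim S_{k_j}(1)_{\rbar}=u_j\,m(\rbar).$$
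Here $(u_j)$ is a non-decreasing sequence of integers, and the numbers of times that it takes the
values $1,2,3,\dots$ alternate between $a+2$ and $p-1-a$.
\item Suppose $m(\rbar)=1$ and fix an index~$J$. For $i\ge0$ put
$$\mu_i(j)=\max\bigl(0,\min(i-u_j,\,2j-u_j-i)\bigr),\qquad
h_i=\sum_j\mu_i(j)\bigl(1+v_p(J-j)\bigr),$$
where $0\cdot\infty=0$. The positive slopes of $U_p$ on the $\rbar$-part of the overconvergent cusp
forms of tame level~$1$ and weight~$k_J$ agree, with multiplicities, with the positive slopes of
the lower convex hull of the points $(i,h_i)$.
\end{enumerate}
\end{thm}

For $\kappa\in\{16,18,20\}$ let $\rhobar_\kappa$ be the mod~$23$ representation of the unique
normalised cusp form of level~$1$ and weight~$\kappa$.

\begin{lem}\label{lem:hyp}
The representations $\rbar=\rhobar_\kappa\otimes\omega^b$, for $\kappa\in\{16,18,20\}$ and
$b$ modulo~$22$, are pairwise non-isomorphic. They satisfy the assumptions of
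Theorem~\ref{thm:ghost} with $p=23$ and $a=\kappa-2$, and $m(\rbar)=1$.
\end{lem}

\begin{proof}
The prime $23$ is not exceptional for any of the three forms~\cite{SD}, so $\rhobar_\kappa$ is
absolutely irreducible. If it were irreducible at~$23$, a twist of it would arise from a level~$1$
cusp form of weight $26-\kappa$. If it were split at~$23$, a twist would arise in weight $24-\kappa$
(see \cite{Gr} and \cite[Theorem~4.5]{Ed}). There are no cusp forms in these weights. So
$\rhobar_\kappa$ is reducible and non-split at~$23$, and by Deligne's theorem
\cite[Theorem~2.5]{Ed} inertia acts by $\omega^{\kappa-1}$ on the subrepresentation and trivially on
the quotient. We have $2\le \kappa-2\le18=p-5$, and the ordered pair of inertial characters
of~$\rbar$ determines $\kappa$ and~$b$.

By~\eqref{eq:B}, the multiplicity of $\rbar\otimes\omega$ in $M_{k+24}$ is at least that of $\rbar$
in~$M_k$. So all twists are modular of level~$1$. Since $u_j=j/12+O(1)$ for each of them,
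letting $k\to\infty$ gives $m(\rbar\otimes\omega)\ge m(\rbar)$. As $\omega$ has finite order,
$m(\rbar)$ is independent of~$b$. For $b=0$ it divides $\dim S_\kappa(1)=1$.
\end{proof}

\begin{prop}\label{prop:fixed}
The element $\varphi$ fixes at least $\frac{27}{121}d_k-O(\log k)$ elements of~$X_k$.
\end{prop}

\begin{proof}
Let $k$ be large. Exactly six of the representations of Lemma~\ref{lem:hyp} satisfy
$\kappa+2b\equiv k\pmod{22}$. Let $\rbar$ be one of them and write $k=k_J$. The set $X_k(\rbar)$ of
eigenforms with residual representation~$\rbar$ has
$$u_J=\frac{k}{264}+O(1)=\frac{d_k}{22}+O(1)$$
elements. It is stable under~$\varphi$, because $\rbar$ is defined over~$\FF_{23}$. The function
$f\mapsto v(a_{23}(f))$ is invariant under~$\varphi$. So it suffices to show that this function takes
at least $\frac9{11}u_J-O(\log k)$ values exactly once on~$X_k(\rbar)$, since
$6\cdot\frac1{22}\cdot\frac9{11}=\frac{27}{121}$.

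We first locate these values on the polygon of Theorem~\ref{thm:ghost}. Every $f\in X_k(\rbar)$
has $v(a_{23}(f))\le(k-2)/22$. Otherwise, by~\cite{BLZ}, its residual representation at~$23$ would be
induced from $\omega_2^{k-1}$, hence irreducible, as $k-1$ is odd. The two stabilisations of~$f$
thus have slopes $v(a_{23}(f))$ and $k-1-v(a_{23}(f))$. Newforms on $\Gamma_0(23)$ have slope
$(k-2)/2$, and overconvergent forms of slope less than $k-1$ are classical~\cite{Co}.
Therefore the overconvergent slopes less than $(k-2)/2$ are precisely the $u_J$ numbers
$v(a_{23}(f))$, $f\in X_k(\rbar)$.

Let $U$ be the number of slopes less than $(k-2)/2$ of the lower convex hull of the
points~$(i,h_i)$. The multiplicity of the slope~$0$ is bounded independently of~$k$, for $U_p$ by
Hida's theory, and for the hull because $h_i\ge\mu_i(i)=i-u_i>0$ for all large~$i$.
Hence $U=u_J+O(1)$. The point $(U,h_U)$ is a vertex, whereas $h_i=\infty$ for $u_J<i<2J-u_J$.
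It follows that $U\le u_J<J$. We are reduced to finding $\frac9{11}U-O(\log k)$ edges of horizontal
length~$1$ in the lower convex hull of $(0,h_0),\dots,(U,h_U)$.

As a function of~$i$, the number $\mu_i(j)$ is a tent with feet at $u_j$ and $2j-u_j$ and peak
at~$j$. Its second difference is $1$ at each foot, $-2$ at the peak and $0$ elsewhere, these
contributions being added if the points coincide. Let $0<i<U$. There are at least
$\min(a+2,22-a)\ge4$ indices $j$ with $u_j=i$, and none of them is~$J$. With $s_i=h_i-h_{i-1}$ we get
\begin{equation}\label{eq:convex}
s_{i+1}-s_i\ \ge\ 4-2\bigl(1+v(J-i)\bigr)=2-2v(J-i).
\end{equation}

Call a non-empty interval of integers $I\subseteq[1,U-1]$ {\em heavy} if
$\sum_{i\in I}v(J-i)\ge\#I$. Suppose that $e\in[1,U-1]$ lies in no heavy interval. Summing
\eqref{eq:convex} over $[e',e'']$ shows that $s_{e'}<s_{e''+1}$ whenever $1\le e'\le e\le e''<U$.
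So each of $s_1,\dots,s_e$ is smaller than each of $s_{e+1},\dots,s_U$, and $(e,h_e)$ is a vertex.

Choose a minimal family of heavy intervals with the same union as all of them. No point lies in
three members of this family. The union therefore has at most
$$2\sum_{i=1}^{U-1}v(J-i)\ \le\ \frac{2U}{22}+O(\log k)$$
elements. Each of them is an end point of two intervals $[e-1,e]$. For all the other
$e\in[1,U]$, at least $\frac9{11}U-O(\log k)$ in number, both $e-1$ and $e$ give vertices.
\end{proof}

\subsection*{Permutation groups of prime degree}

By Burnside's theorem and the classification of finite simple groups (see \cite[\S4]{Fe}),
a transitive permutation group $G$ of prime degree $n>23$ is, up to isomorphism of permutation
groups, one of the following:
\begin{enumerate}[(i)]
\item a subgroup of $\AGL_1(\FF_n)$;
\item $A_n$ or $S_n$;
\item a group with $\PSL_r(\FF_q)\le G\le\PGamL_r(\FF_q)$, acting on the $n=\frac{q^r-1}{q-1}$
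lines of~$\FF_q^r$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:group}.]
The orbit of $f$ omits at most $\frac1{12}d_k$ elements of~$X_k$. By Lemma~\ref{lem:moved}, the
image $g$ of $\varphi$ in $G_f$ is non-trivial for large~$k$. Since
$\frac{27}{121}-\frac1{12}>0.13$, Proposition~\ref{prop:fixed} shows that $g$ has more than $0.13\,n$
fixed points. If $n=d_k$, it has more than $0.22\,n$. This excludes~(i), where a non-trivial element
has at most one fixed point.

In case (iii), lift $g$ to a semilinear map $\tilde g$. Suppose that the associated automorphism
of~$\FF_q$ has order $e>1$, and let $\FF_{q_0}$ be its fixed field. By Hilbert's Theorem~90, the
fixed lines of~$\tilde g$ form a union of projective spaces over $\FF_{q_0}$, coming from
$\FF_{q_0}$-structures on distinct eigenspaces of the linear map~$\tilde g^e$. Their number is at most
$\frac{q_0^r-1}{q_0-1}\le2q^{(r-1)/2}\le2\sqrt n$, which is too small.

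So $\tilde g$ is linear and not scalar, and it fixes at most
$\frac{q^{r-1}-1}{q-1}+1\le\frac nq+1$ lines. For large $n$ this gives $q\le7$, and $q\le4$ if
$n=d_k$. The value $q=4$ is impossible, because $(2^r-1)(2^r+1)/3$ is composite for $r>2$. Thus $q$
is prime. Since $n$ is a large prime, so is~$r$, and $\gcd(r,q-1)=1$. Consequently
$\PGamL_r(\FF_q)=\PSL_r(\FF_q)=\SL_r(\FF_q)$.
\end{proof}

\subsection*{Counting cycles of a given length}

Fix $d\ge1$. Let $f_1,f_2,\dots$ be eigenforms to which Theorem~\ref{thm:group} applies, of pairwise
distinct prime degrees $n_1,n_2,\dots$. We take these degrees so large that $n_i\ge2d+3$ in
case~(a) of that theorem and $r>2d$ in case~(b).

In case~(a) let $Y_i$ be the set of $d$-tuples of distinct conjugates of~$f_i$. In case~(b) let it be
the set of linearly independent $d$-tuples in~$\FF_q^r$. The group $\Gamma$ acts on $Y_i$
through~$G_{f_i}$, and the action commutes with the cyclic shift $c$ of the coordinates. Define a
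class function on~$\Gamma$ by
$$N_i(\sigma)=\#\{z\in Y_i \;|\; \sigma z=cz\}.$$
If $N_i(\sigma)>0$, then $\sigma$ has a cycle of length exactly~$d$ on the conjugates of~$f_i$. In
case~(a), $N_i(\sigma)$ is $d$ times the number of such cycles. Integrals are taken with respect to
the Haar probability measure of~$\Gamma$.

\begin{lem}\label{lem:moments}
We have $\int N_i=1$, $\int N_iN_j=1$ for $i\ne j$, and $\int N_i^2\le C:=7^{4d^2}$.
\end{lem}

\begin{proof}
Let $Z$ be $Y_i$ or $Y_i\times Y_j$, with $c$ acting diagonally on the product. For a
$\Gamma$-orbit $\Omega\subseteq Z$ put
\begin{equation}\label{eq:NO}
N_\Omega(\sigma)=\#\{z\in \Omega \;|\; \sigma z=cz\}.
\end{equation}
If $c\Omega\ne \Omega$, this function vanishes. If $c\Omega=\Omega$, each $z\in \Omega$ contributes
$1/\#\Omega$ to its integral, so that $\int N_\Omega=1$. The sum of the $N_\Omega$ is $N_i$,
respectively $N_iN_j$. It thus suffices to count orbits.

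The commutator subgroup $H_i$ of $G_{f_i}$ is $A_{n_i}$ or $\SL_r(\FF_q)=\PSL_r(\FF_q)$. It is
non-abelian simple, has index at most~$2$, and is transitive on~$Y_i$. This gives the first formula.

Let $n_i<n_j$. The image of $\Gamma$ in $G_{f_i}\times G_{f_j}$ is the fibre product over a common
quotient~$Q$. The prime $n_j$ divides $\#H_j$ but not $\#G_{f_i}$, so $H_j$ maps trivially to~$Q$.
Then $\#Q\le2$, and $H_i$ maps trivially too. The image of $\Gamma$ therefore contains
$H_i\times H_j$ and is transitive on $Y_i\times Y_j$. This gives the second formula.

Finally, an orbit on $Y_i\times Y_i$ is determined in case~(a) by the coincidences among the $2d$
coordinates, and in case~(b) by the space of linear relations among them. There are at most
$(d+1)^d$, respectively $q^{4d^2}$, possibilities.
\end{proof}

\subsection*{Images of the residual representations}

For an eigenform $f$ and a prime $\fP$ of $\QQ_f$ above~$p$, let $K_{f,\fP}$ be the field cut out by
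the projectivisation of the mod~$\fP$ representation of~$f$. It is unramified outside~$p$. The next
lemma is the large image argument of Serre, Swinnerton-Dyer~\cite{SD} and Ribet~\cite{Ri}. We go
through it in order to bound the number of exceptions and to distinguish the fields.

\begin{lem}\label{lem:image}
Let $f\in X_k$ and $f'\in X_{k'}$ have distinct odd prime degrees, and let $k,k'\le w$. There are
non-zero integers $D_f$ and $D_{f,f'}$, of absolute value at most $\exp(O(w^3\log w))$, with the
following properties.
\begin{enumerate}[(a)]
\item If $p\nmid D_f$, then $p$ is unramified in $\QQ_f$, and
$\Gal(K_{f,\fP}/\QQ)\cong\PXL_2(\FF_{p^d})$ for each $\fP\mid p$, where $d$ is the residue degree
of~$\fP$. Distinct $\fP\mid p$ give distinct fields.
\item If $p\nmid D_fD_{f'}D_{f,f'}$, then $K_{f,\fP}\ne K_{f',\fQ}$ for all $\fP,\fQ$ above~$p$.
\end{enumerate}
Moreover, the discriminant of $\QQ_f$ divides~$D_f$.
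\end{lem}

\begin{proof}
A form in $S_k(1)$ is determined by its first $d_k$ coefficients, so $a_\ell(f)\notin\QQ$ for some
prime $\ell\le d_k$. Since the degree is an odd prime, $\theta=a_\ell(f)^2$ generates~$\QQ_f$. Put
$$D_f=(5k)!\cdot\disc(\theta)\cdot \mathrm{N}_{\QQ_f/\QQ}\bigl(a_2(f)-1-2^{k-1}\bigr).$$
Let $D_{f,f'}$ be the resultant of the minimal polynomials of $\ell^{k'}a_\ell(f)^2$ and
$\ell^{k}a_\ell(f')^2$. It is non-zero because these polynomials have different degrees.
Deligne's bound shows that $D_f\ne0$ and gives the size estimates.

Let $p\nmid D_f$. By the theorems of Deligne and Fontaine \cite[Theorems 2.5 and~2.6]{Ed}, the
inertial characters at~$p$ of the mod~$\fP$ representation are $1,\omega^{k-1}$ or
$\omega_2^{k-1},\omega_2^{p(k-1)}$. If the representation were not absolutely irreducible, its
constituents would be powers of~$\omega$, hence $1$ and~$\omega^{k-1}$. This is excluded by the
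last factor of~$D_f$.

The projective image of inertia contains an element of order at least $\frac{p-1}{k-1}>5$. So the
projective image $G$ is not $A_4$, $S_4$ or~$A_5$. Nor is it dihedral: inertia would then lie in the
cyclic subgroup of index~$2$, and we would obtain an unramified quadratic extension of~$\QQ$.
By Dickson's theorem, $G$ is conjugate to $\PSL_2(\FF)$ or $\PGL_2(\FF)$, where $\FF$ is the field
generated by the values of $\tr^2/\det$. The value at $\Frob_\ell$ is $\theta/\ell^{k-1}$, which
generates the residue field of~$\fP$ because $p\nmid\disc(\theta)$. Hence $\FF=\FF_{p^d}$.
As $k-1$ is odd, the determinant $\omega^{k-1}$ takes only square values in $\FF_{p^d}$ if and only
if $d$ is even. Thus $G\cong\PXL_2(\FF_{p^d})$.

Every automorphism of this group is induced by $\PGamL_2(\FF_{p^d})$. So if two of our
representations cut out the same field, their values of $\tr^2/\det$ at $\Frob_\ell$ are conjugate
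over~$\FF_p$. For two primes of $\QQ_f$ this forces the primes to be equal, again because
$p\nmid\disc(\theta)$. For a prime of $\QQ_f$ and a prime of $\QQ_{f'}$ it forces $p\mid D_{f,f'}$.
\end{proof}

\subsection*{End of the proof}

Recall that the residue degrees in $\QQ_f$ of an unramified prime~$p$ are the cycle lengths of
$\Frob_p$ on the conjugates of~$f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Hypothesis (H) provides an infinite sequence $f_1,f_2,\dots$ as in Lemma~\ref{lem:moments}. For a
set $I$ of $M$ indices, that lemma gives
$$\int\Bigl(\sum_{i\in I}N_i-M\Bigr)^2\le CM.$$
So the set on which all $N_i$, $i\in I$, vanish has measure at most $C/M$. Take $t$ disjoint sets of
$M$ indices. By Chebotarev's theorem, for a set of primes~$p$ of density at least $1-tC/M$, each of
the $t$ sets contains an index~$i$ such that $\QQ_{f_i}$ has a prime of residue degree~$d$
above~$p$. For all but finitely many of these~$p$, Lemma~\ref{lem:image} gives $t$ distinct fields of
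the required kind. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grh}.]
Implied constants may depend on~$d$. Let $x$ be large and $y=x^\delta$, so that
$y^{2d+3}=\sqrt x$. For each prime $n\in(y,2y]$ that is not of the form $\frac{q^r-1}{q-1}$ with
$q\le7$, choose a form of degree~$n$ as in~(H). We obtain forms $f_1,\dots,f_M$ of weight $O(y)$, with
$M\asymp y/\log y$, all in case~(a) of Theorem~\ref{thm:group}. Let $D$ be the product of all the
integers $D_{f_i}$ and $D_{f_i,f_j}$. Then $\log|D|\ll y^5$. Sums over~$p$ will run over the primes
$p\le x$ not dividing~$D$.

Let $\Omega$ be an orbit in $Y_i$ or $Y_i\times Y_j$ with $c\Omega=\Omega$. Write
$\Omega=\Hom(E,\Qbar)$ for a number field~$E$. Then $c$ is induced by an automorphism $\gamma$ of~$E$
of order~$d$. The value $N_\Omega(\Frob_p)$ of~\eqref{eq:NO} is $d$ times the number of primes of
norm~$p$ of the fixed field $E^\gamma$ whose Frobenius in $E/E^\gamma$ is~$\gamma$.

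The field $E$ is a composite of at most $2d$ conjugates of $\QQ_{f_i}$ and~$\QQ_{f_j}$. The root
discriminant of a composite is at most the product of the root discriminants, so
Lemma~\ref{lem:image} gives $\log|\disc E|\ll\#\Omega\cdot y^2\log y$. Under GRH, the number of
primes of $E^\gamma$ of norm at most~$x$ with Frobenius~$\gamma$ is
$$\frac1d\Li(x)+O\Bigl(\sqrt x\,\bigl(\log|\disc E|+[E:\QQ]\log x\bigr)\Bigr)$$
by the theorem of Lagarias and Odlyzko \cite[Th\'eor\`eme~4]{Se}. The primes of residue degree
greater than~$1$ and those dividing~$D$ contribute $O(\#\Omega\cdot(\sqrt x+y^5))$. As $y^3\le\sqrt x$,
we find
$$\sum_pN_\Omega(\Frob_p)=\Li(x)+O\bigl(\#\Omega\cdot\sqrt x\,y^2\log x\bigr).$$
We sum over the orbits, whose total size is $O(y^{2d})$. For $F$ equal to $1$, $N_i$ or $N_iN_j$ this
yields
$$\sum_pF(\Frob_p)=\Li(x)\int F+O\Bigl(\frac{x\log x}{y}\Bigr).$$
Put $S=N_1+\dots+N_M$. Lemma~\ref{lem:moments} now gives
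$$\sum_p\bigl(S(\Frob_p)-M\bigr)^2\ll M\Li(x)+M^2\,\frac{x\log x}{y}.$$
Hence all but $O(x^{1-\delta}\log x)$ primes $p\le x$ satisfy $p\nmid D$ and $S(\Frob_p)\ge M/2$. For
such a prime the fields $\QQ_{f_i}$ have altogether at least $M/(2d)$ primes of residue degree~$d$
above~$p$. By Lemma~\ref{lem:image} they give pairwise distinct fields, ramified only at~$p$, with
Galois group $\PXL_2(\FF_{p^d})$.
\end{proof}

\end{document}
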